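\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zi}{\mathbb{Z}[\jmath]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\nS}{n_{\mathrm S}}
\newcommand{\nR}{n_{\mathrm R}}
\newcommand{\PT}{\Phi_{\mathrm T}}
\newcommand{\PS}{\Phi_{\mathrm S}}
\newcommand{\PR}{\Phi_{\mathrm R}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}
\title{Optimal Space--Time Coding Gain\\ under Double Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a double-scattering channel with unknown transmit correlation, the worst pairwise error probability of a space--time code is that of an orthogonal design, shifted in signal-to-noise ratio by the minimum determinant of the code. We study how large this determinant can be among \emph{all} full-rate $n\times n$ codes that are linear in quadrature amplitude modulation (QAM) symbols. No algebraic structure is assumed. We first show that division algebras are unavoidable: every code with nonvanishing determinant is a lattice in a division algebra or in its set of Hermitian elements. We then prove that the largest normalized squared minimum determinant is exactly $10^{-(n-1)/2}$ for all sufficiently large $n$. Finally, we prove that no $2\times2$ code with a unitary generator matrix has a larger minimum determinant than the Golden code.
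\end{abstract}

\section{Introduction}

Space--time coding protects a multiple-input multiple-output (MIMO) link against fading when the transmitter does not know the channel \cite{TSC}. The protection available depends on the propagation. In the double-scattering model \cite{GBGP}, the channel matrix is a product of two independent Gaussian matrices and may be both correlated and rank deficient. Shin and Win \cite{SW} computed the error probability of orthogonal space--time block codes (OSTBCs) on such channels, and quantified the spectral efficiency that orthogonality gives up. Later work determined the diversity--multiplexing tradeoff of these channels \cite{YB} and the fine asymptotics of their deep fades \cite{Tian}.

Less is known about the best code. A full-rate code whose determinants stay away from zero attains the optimal tradeoff for every fading law \cite{TV,Elia}, and its minimum determinant measures its coding gain. The standard constructions of such codes use division algebras \cite{SRS,ORBV,BKK}. The best-known example is the Golden code \cite{BRV,YW,DV}.

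The existing optimality results compare a code with the other members of a prescribed family. The Golden code is optimal within certain parametric families \cite{YW,DV} and among perfect codes from cyclic algebras \cite{Ogg}. Vehkalahti, Hollanti, Lahtonen, and Ranto \cite{VHLR}, in the work closest to ours, found the densest codes among orders of division algebras. To our knowledge, it has remained open whether some other construction could do better.

The objective of this paper is to obtain converses that hold for every code that is linear in its QAM symbols. Let $\delta$ denote the normalized squared minimum determinant. Our results are the following.
\begin{itemize}
\item In every double-scattering environment and at every signal-to-noise ratio (SNR), a code affects its worst pairwise error probability only through $\delta$.
\item For every $n\ge2$, a code has $\delta>0$ if and only if it is, up to a fixed matrix factor, a lattice in a division algebra or in the Hermitian elements of one.
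\item For all sufficiently large $n$, the maximum of $\delta$ is $10^{-(n-1)/2}$. The maximal-order codes of \cite{VHLR} are then optimal among all codes.
\item For $n=2$ and a unitary generator matrix, the maximum of $\delta$ is $1/5$. Thus the Golden code is optimal among all such codes.
\end{itemize}

The first result is a short variant of the determinant criterion \cite{TSC}. The second rests on the dynamical method by which Margulis proved the Oppenheim conjecture \cite{Mar}, in the form given by Ratner \cite{Rat}. This use of the method is standard, and for $n=2$ the rationality statement it yields is contained in \cite{BP}.

The main work lies in the last two results. An arbitrary lattice in a division algebra need not be an order, and congruences may prevent its determinant from taking small values. We show that the volume such congruences cost outweighs what they gain. Two of our local estimates adapt the leading-entry argument that Meshulam used for spaces of singular matrices \cite{Mes1,Mes2}.

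Section~\ref{sec:model} describes the model, and Section~\ref{sec:pep} treats the pairwise error probability. Section~\ref{sec:codes} states the structure theorem and the two converses. Section~\ref{sec:concl} concludes. Appendix~\ref{app:A} collects the arithmetic background, Appendix~\ref{app:B} develops the local estimates, and Appendix~\ref{app:C} proves the theorems.

\emph{Notation:} We write $\jmath=\sqrt{-1}$ and $K=\Q(\jmath)$. The superscripts $T$ and $\dag$ mean transpose and conjugate transpose, and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. The reduced norm and trace of a central simple algebra $B$ are $N$ and $\Trd$, and $\SL_1(B)$ is the group of elements of reduced norm one. All lattices have full rank.

\section{System Model}\label{sec:model}

We consider $n\ge2$ transmit antennas, $\nR$ receive antennas, and $\nS$ effective scatterers. The channel is constant for $n$ symbol periods and is known only to the receiver.

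\subsection{Full-Rate Linear Codes}

A \emph{code} is a $\C$-linear bijection $\G:\C^{n^2}\to\C^{n\times n}$ whose $n^2\times n^2$ generator matrix has a determinant of modulus one. This normalization fixes the density of codewords. The code is \emph{unitary} if $\|\G(x)\|_{\mathrm F}=\|x\|$ for all $x$, a property also called cubic shaping. The symbols come from a QAM constellation of arbitrary size, scaled so that their differences lie in $\Zi$.

\begin{definition}[Minimum Determinant]
The squared minimum determinant of $\G$ is
\begin{equation}
\delta(\G)\triangleq\inf_{0\ne x\in\Zi^{n^2}}|\det\G(x)|^2 .
\end{equation}
The code has \emph{nonvanishing determinant} if $\delta(\G)>0$.
\end{definition}

\subsection{Signal and Channel Models}

The received block is $Y=\sqrt\rho\,H\G(x)+W$, where \cite{GBGP,SW}
\begin{equation}
H=\nS^{-1/2}\,\PR^{1/2}H_1\PS^{1/2}H_2\PT^{1/2}.
\end{equation}
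The matrices $H_1\in\C^{\nR\times\nS}$, $H_2\in\C^{\nS\times n}$, and $W$ are independent and have independent $\mathcal{CN}(0,1)$ entries. The matrices $\PT$, $\PS$, and $\PR$ are positive definite. We allow unequal antenna gains, so the diagonal of $\PT$ is unrestricted.

\section{Pairwise Error Probability}\label{sec:pep}

Two codewords with difference $X$ are confused with probability
\[
P(X)=\E\bigl\{Q\bigl(\sqrt{\rho/2}\,\|HX\|_{\mathrm F}\bigr)\bigr\},
\]
where $Q$ is the Gaussian tail function. Let $P_{\max}$ be the supremum of $P(\G(x))$ over nonzero $x\in\Zi^{n^2}$. Let $\Psi(\rho)$ be the value of $P(I_n)$ when $\PT=I_n$. Up to a scaling of the SNR, the decreasing function $\Psi$ is the binary error probability of an OSTBC, which is studied in \cite[Sec.~III]{SW}.

\begin{theorem}\label{thm:pep}
For all $\nS$, $\nR$, $\PS$, $\PR$, and all $\rho,\varphi>0$,
\begin{equation}\label{eq:minimax}
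\sup_{\det\PT=\varphi}P_{\max}=\Psi\bigl(\rho\,(\varphi\,\delta(\G))^{1/n}\bigr).
\end{equation}
If $|\nS-\nR|\ge n$ and $l=\min(\nS,\nR)$, then for each fixed $\PT$,
\begin{equation}\label{eq:asym}
\lim_{\rho\to\infty}\rho^{nl}P_{\max}=\kappa\,\delta(\G)^{-l},
\end{equation}
where $0<\kappa<\infty$ does not depend on the code.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:pep}.
\end{IEEEproof}

The scattering therefore sets the shape of the error curve, and the code shifts it by the coding gain $\delta^{1/n}$. A code that maximizes $\delta$ minimizes \eqref{eq:minimax} in all environments at once, from the keyhole to rich scattering.

\section{Structure and Coding Gain of Optimal Codes}\label{sec:codes}

\subsection{Necessity of Division Algebras}

We consider two kinds of $n^2$-dimensional vector space $V$ over $K$.
\begin{enumerate}
\item \emph{Inner type:} $V=B$ is a central division algebra of degree $n$ over $K$.
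\item \emph{Outer type:} $B$ is a central division algebra of degree $n$ over a quadratic extension $E$ of $K$. It carries a $K$-linear involution $\tau$ that is nontrivial on $E$, and $V=\{x\in B:\tau(x)=x\}$.
\end{enumerate}
In both cases $N$ is a $K$-valued form of degree $n$ on $V$ with no nontrivial zero.

\begin{theorem}\label{thm:structure}
A code $\G$ has nonvanishing determinant if and only if
\begin{equation}\label{eq:structure}
\G\bigl(\Zi^{n^2}\bigr)=\iota(L)\,X_0,
\end{equation}
where $L$ is a $\Zi$-lattice in a space $V$ of inner or outer type, $\iota:B\to\C^{n\times n}$ is an embedding of $K$-algebras, and $X_0$ is invertible.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:structure}.
\end{IEEEproof}

Up to multiplication by fixed matrices on the left and right, there are thus only countably many codes with positive coding gain.

\subsection{Maximum Coding Gain}

\begin{theorem}\label{thm:gain}
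There is an integer $n_0$ such that, for all $n\ge n_0$,
\begin{equation}
\max_\G\,\delta(\G)=10^{-(n-1)/2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:gain}.
\end{IEEEproof}

We make three observations.
\begin{itemize}
\item The value is attained for every $n$ by a maximal order in a division algebra ramified only at $1+\jmath$ and $2+\jmath$ \cite{VHLR}. The number $10$ is the product of the norms of these primes.
\item The best coding gain $\delta^{1/n}$ tends to $10^{-1/2}$, or $-5$~dB, as $n$ grows.
\item The threshold $n_0$ given by our proof is in the thousands, and we have not optimized it. For smaller $n$ we do not determine the unconstrained maximum.
\end{itemize}

\subsection{Optimality of the Golden Code}

For two antennas, we obtain the exact optimum under the shaping constraint used in practice.

\begin{theorem}\label{thm:golden}
Every unitary code with $n=2$ satisfies $\delta(\G)\le1/5$.
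\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:golden}.
\end{IEEEproof}

The Golden code is unitary and has $\delta=1/5$ \cite{BRV}. Among unitary $2\times2$ codes, it therefore minimizes \eqref{eq:minimax} for every SNR and all numbers of scatterers and receive antennas.

\section{Conclusions}\label{sec:concl}

We reduced the worst-case pairwise performance of a full-rate code under double scattering to its minimum determinant, and showed that only division algebras can make this quantity positive. We found its maximum for large arrays, and for two antennas with cubic shaping. In both cases the known algebraic codes cannot be improved by any code that is linear in the QAM symbols. The unconstrained maximum for $n<n_0$ remains open. Our results also do not cover codes that transmit conjugates of the symbols.

\appendices

\section{Arithmetic Background}\label{app:A}

A \emph{place} means a finite place of $K$, identified with its valuation $v$. The completion $F=K_v$ has ring of integers $\oo$, uniformizer $\varpi$, and residue field of size $q=q_v$. The smallest values of $q_v$ are $2,5,5,9,13$. The place with $q_v=2$ is \emph{dyadic} and the others are \emph{odd}. For $\alpha\in K^\times$, we have $|\alpha|^2=\prod_vq_v^{v(\alpha)}$. The completions of $V$ and $L$ are $V_v$ and $L_v$.

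\subsection{Known Results}

\begin{itemize}
\item[A1)] Let $\Gamma$ be a lattice in a connected Lie group, and let $\mathsf H$ be a connected subgroup generated by unipotent one-parameter subgroups. Then $\overline{\mathsf H\Gamma}=\mathsf H'\Gamma$ for a closed connected subgroup $\mathsf H'\supseteq\mathsf H$ in which $\mathsf H'\cap\Gamma$ is a lattice \cite{Rat}. A lattice in a connected complex semisimple algebraic group is Zariski dense \cite{Rag}.

\item[A2)] The local invariants of a central simple algebra over a number field sum to zero. Any finitely many invariants at finite places with sum zero occur. The degree of a central division algebra is the least common multiple of its local indices \cite[Sec.~32]{Rei}.

\item[A3)] Let $\Delta$ be a central division algebra of degree $m$ over $F$. Then $w=v\circ N$ is a valuation of $\Delta$ onto $\mathbb Z$. Put $\PP^j=\{x:w(x)\ge j\}$ and $\OO=\PP^0$. Each quotient $\PP^j/\PP^{j+1}$ can be identified with $\mathbb F_{q^m}$ so that $\varpi^{-j}N$ reduces to a nonzero multiple of the field norm. Also $\Trd\PP^j=\varpi^{\lceil j/m\rceil}\oo$ \cite[Secs.~12--14]{Rei}.

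\item[A4)] A central simple algebra over a $p$-adic field that has an involution of the second kind is a matrix algebra. Hermitian forms over a quadratic extension of $p$-adic fields are classified by their rank and their determinant modulo norms \cite[Ch.~10]{Sch}. An anisotropic quaternary quadratic form over a $p$-adic field is the norm form of the quaternion division algebra. This algebra splits over every quadratic extension \cite{Sch,Rei}.

\item[A5)] For $B$ as in Section~\ref{sec:codes}, the group $\SL_1(B)$ is dense in its group of finite adelic points \cite[Theorem~7.12]{PlR}. Consider a homogeneous space of a simply connected semisimple group over a number field, with connected semisimple geometric stabilizer. If it has a point over every completion, then it has a rational point \cite[Sec.~7]{Bor}.
\end{itemize}

\subsection{From Local Values to Global Values}

The following consequence of strong approximation is standard; compare \cite{BR}.

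\begin{lemma}\label{le:global}
Let $L$ be a $\Zi$-lattice in a space of inner or outer type. If $\alpha\in K^\times$ lies in $N(L_v)$ for every $v$, then $\alpha\in N(L)$.
\end{lemma}
\begin{IEEEproof}
Let $\SL_1(B)^2$ act by left and right multiplication in the inner case. Let $\SL_1(B)$ act by $x\mapsto gx\tau(g)$ in the outer case. The variety $N=\alpha$ is a homogeneous space with geometric stabilizer $\SL_n$. By A5 it has a point $x\in V$.

The local group is transitive on the points over $K_v$. This is clear in the inner case and when $v$ splits in $E$. Otherwise it follows from A4, because every element of norm one is the determinant of a unitary transformation.

We have $x\in L_v$ at almost all places, and at each remaining place a local group element moves $x$ into $L_v$. The adelic elements that move $x$ into every $L_v$ thus form a nonempty open set. By A5 this set contains a rational element, which moves $x$ into $L$.
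\end{IEEEproof}

Suppose that a coset of $\varpi^{a_v}\oo$ is chosen at each place, equal to $\oo$ at almost all places. By the Chinese remainder theorem, the elements of $K$ lying in all these cosets form a \emph{grid}
\begin{equation}\label{eq:grid}
\beta+\gamma\Zi,\qquad|\gamma|^2=\prod_vq_v^{a_v}.
\end{equation}
The grid contains a nonzero $\alpha$ with $|\alpha|^2\le|\gamma|^2$. If it does not contain zero, it contains an $\alpha$ with $|\alpha|^2\le|\gamma|^2/2$.

\section{Determinant Values on Local Lattices}\label{app:B}

In this appendix the place $v$ is fixed and $L$ is an $\oo$-lattice in $V_v$. We say that $L$ has \emph{level at most $a$} if $N(L)$ contains a coset of $\varpi^b\oo$ for some integer $b\le a$. Let $d_v$ be the valuation of the Gram determinant of $\Trd(xy)$ on $L$. There are two local models.
\begin{itemize}
\item \emph{Matrix places.} If $V$ is inner or $v$ splits in $E$, then $V_v=M_k(\Delta)$, where $\Delta$ has degree $m_v=n/k$. The standard lattice is $M_k(\OO)$.
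\item \emph{Hermitian places.} Otherwise, by A4, multiplication by a fixed matrix identifies $V_v$ with the Hermitian $n\times n$ matrices over the field $E_v$. This shifts levels and $d_v/(2n)$ by the same integer. Since only their difference will matter, we take $N=\det$. The standard lattice consists of the matrices with integral entries. Let $r_v$ be the valuation of the discriminant of $E/K$.
\end{itemize}
Define the integer $c=c(L)$ by letting $q^{-c}$ be the volume of $L$ relative to the standard lattice. We use the same notation for lattices in $\Delta$, $F$, and $E_v^j$. The dual of $\OO$ under the trace is $\PP^{1-m_v}$, and each off-diagonal Hermitian entry contributes $r_v$ to the discriminant. Hence
\begin{equation}\label{eq:g}
\frac{d_v}{2n}=\frac cn+g_v,\qquad
g_v=\begin{cases}\frac n2\bigl(1-\frac1{m_v}\bigr)&\text{at a matrix place,}\\[2pt]
\frac{n-1}4\,r_v&\text{at a Hermitian place.}\end{cases}
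\end{equation}

The $n$th powers of units include $1+\varpi^{v(n)+1}\oo$ at an odd place and $1+\varpi^{v(n)+3}\oo$ at the dyadic place. Since $N(tX)=t^nN(X)$, each $X\in L$ with $N(X)\ne0$ shows that $L$ has level at most
\begin{equation}\label{eq:hom}
v(N(X))+v(n)+\begin{cases}1,&v\text{ odd},\\3,&v\text{ dyadic}.\end{cases}
\end{equation}

\subsection{Matrix Places}

\begin{lemma}\label{le:matrix}
At a matrix place, some $X\in L$ has $v(N(X))\le c/n$. If $m_v=1$, then $L$ has level at most $c/n$.
\end{lemma}
\begin{IEEEproof}
Order the positions row by row. Let $C_{ij}\subset\Delta$ be the lattice of $(i,j)$ entries of those elements of $L$ whose earlier entries vanish. Then $\sum_{i,j}c(C_{ij})=c$. Hence some cyclic shift $\sigma$ of $\{1,\dots,k\}$ has $\sum_ic(C_{i,\sigma(i)})\le c/k$.

Choose $b_i\in C_{i,\sigma(i)}$ of least valuation. Since $C_{i,\sigma(i)}\subseteq b_i\OO$, we have $m_vw(b_i)\le c(C_{i,\sigma(i)})$. Let $B_i\in L$ have first nonzero entry $b_i$, in position $(i,\sigma(i))$, and let $u_i$ be its $i$th row. The matrix $Z_0$ with rows $u_1,\dots,u_k$ is triangular after a permutation of rows. Therefore
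\[
v(N(Z_0))=\sum_iw(b_i)\le c/n .
\]

Let $Z_i$ have the same first $i$ rows as $\sum_jx_jB_j$, followed by $u_{i+1},\dots,u_k$. It depends only on $x_1,\dots,x_i$. It differs from $Z_{i-1}$ only in row $i$, where $u_i$ is replaced by $x_iu_i$ plus a row independent of $x_i$.

As a function of one row, $N$ is a constant times the reduced norm of an additive $\Delta$-valued function. By the ultrametric inequality, one of the choices $x_i\in\{0,1\}$ gives $v(N(Z_i))\le v(N(Z_{i-1}))$. Making these choices in turn yields $X=Z_k\in L$.

If $\Delta=F$, then $\det Z_k$ is an affine function of $x_k\in\oo$ with slope $\det Z_{k-1}$. Its image is the required coset.
\end{IEEEproof}

\subsection{Hermitian Places}

Here a bar denotes the conjugation of $E_v/F$, and $H$ denotes the associated conjugate transpose.

\begin{lemma}\label{le:herm}
At a Hermitian place, some $X\in L$ has $v(\det X)\le c/n$ if $v$ is odd, and $v(\det X)\le c/n+n/2$ if $v$ is dyadic.
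\end{lemma}
\begin{IEEEproof}
Order the positions $(i,j)$ with $i\le j$ first by $j$ and then by $i$, and define $C_{ij}$ as before. For each $s$, the positions with $i+j\equiv s\pmod n$ partition $\{1,\dots,n\}$ into pairs and singletons. For some $s$, these positions $e$ satisfy $\sum_ec(C_e)\le c/n$.

Choose $B_e\in L$ whose first nonzero entry $b_e$ is in position $e$ and has least valuation in $C_e$. Put $\nu_e=v(b_e\bar b_e)$ for a pair and $\nu_e=v(b_e)$ for a singleton. Then $\nu_e\le c(C_e)$.

We prove the following claim by induction on $n$. Suppose the leading positions of Hermitian matrices $B_e$ form a partition. Then, for every Hermitian $Z$, there are $x_e\in\oo$ such that $X=Z+\sum_ex_eB_e$ has $v(\det X)\le\sum_e\nu_e$. At the dyadic place, the number of pairs is added to the right side.

Let $e$ be the part containing $n$. The leading $(n-1)\times(n-1)$ block $X'$ of $X$ does not depend on $x_e$. If $e$ is a singleton, then $\det X$ is affine in $x_e$ with slope $b_e\det X'$. We apply induction to $X'$ and then choose $x_e\in\{0,1\}$.

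Let $e=(i,n)$ be a pair, and let $u$ consist of the first $n-1$ entries of the last column of $B_e$. Then $\det X$ is quadratic in $x_e$, with leading coefficient
\[
-u^H\operatorname{adj}(X')\,u=-b_e\bar b_e\det(R^HX'R).
\]
Here $R$ has the columns $\mathbf e_l-\overline{(u_l/b_e)}\,\mathbf e_i$ for $l\ne i$, $l<n$, where $\mathbf e_l$ are the coordinate vectors. We have $u_l=0$ for $l<i$. Thus conjugation by $R$ changes each surviving entry only by multiples of entries in earlier positions. It therefore preserves the leading positions and leading entries of the other matrices $B_{e'}$, and induction applies to $R^HX'R$.

Finally, interpolate the quadratic at $x_e=0,1,\jmath$. The Lagrange denominators are units at odd places and have valuation at most one at the dyadic place. One of the three values therefore satisfies the claimed bound. Taking $Z=0$ proves the lemma.
\end{IEEEproof}

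\begin{lemma}\label{le:unram}
At an odd Hermitian place with $r_v=0$, the lattice $L$ has level at most $c/n$.
\end{lemma}
\begin{IEEEproof}
Let $L'$ be the projection of $L$ to the leading $(n-1)\times(n-1)$ block. By Lemma~\ref{le:herm}, some $X'\in L'$ has $h=v(\det X')\le c(L')/(n-1)$. For $X\in L$ with leading block $X'$ and last column $(u,t)$,
\[
\det X/\det X'=t-u^HX'^{-1}u.
\]
The vector $u$ ranges over a translate of a lattice $U\subset E_v^{n-1}$. For each $u$, the entry $t$ ranges over a coset of a fixed ideal $\varpi^s\oo$. Moreover $c=c(L')+c(U)+s$.

Diagonalize the quadratic form $-u^HX'^{-1}u$ on $U$, which is possible because $v$ is odd. The values of $\det X/\det X'$ are then those of a polynomial
\begin{equation}\label{eq:poly}
\text{constant}+\varpi^sy_0+\sum_{j=1}^{2n-2}(\alpha_jy_j^2+\beta_jy_j),\qquad y_j\in\oo.
\end{equation}
Comparing discriminants gives $\sum_jv(\alpha_j)=2c(U)-2h$.

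Let $b$ be the least integer such that the image of \eqref{eq:poly} contains a coset of $\varpi^b\oo$. Clearly $s\ge b$. If $v(\beta_j)<v(\alpha_j)$, then the $j$th summand has image $\beta_j\oo$ by Hensel's lemma. Otherwise we can complete the square, and its image contains a coset of $\varpi\alpha_j\oo$. Thus $v(\alpha_j)\ge b-1$, and the square can be completed whenever equality holds.

Let $z$ be the number of indices with equality. A unimodular ternary form represents all of $\oo$, so $z\le2$ by the minimality of $b$. A nondegenerate binary form over $\mathbb F_q$ represents every residue, so $z=2$ forces $s\ge b+1$. In all cases,
\[
s+c(U)-h=s+\tfrac12\sum_jv(\alpha_j)\ge nb-\tfrac12.
\]
The left side is an integer and hence is at least $nb$. It follows that
\[
n(b+h)\le s+c(U)+(n-1)h\le c .
\]
Since $L$ has level at most $b+h$, the lemma follows.
\end{IEEEproof}

\subsection{The Two Smallest Division Places}

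\begin{lemma}\label{le:div}
Let $V_v=\Delta$ be a division algebra of sufficiently large degree $n$, and let $q\in\{2,5\}$. Then one of the following holds.
\begin{itemize}
\item[a)] $L$ has level at most $c/n$.
\item[b)] $q=5$, and for some integer $h\le c/n-1/2$, the set $N(L)$ contains two of the five cosets of $\varpi^{h+1}\oo$ in $\varpi^h\oo$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For a lattice $C\subseteq\OO$, let $c_j$ be the codimension of the image of $C\cap\PP^j$ in $\PP^j/\PP^{j+1}$. Then $\sum_{j\ge0}c_j=c(C)$. We first show that
\begin{equation}\label{eq:units}
1\in C\subseteq\OO,\quad c(C)<n\Bigl\lfloor\frac{n-1}2\Bigr\rfloor
\quad\Longrightarrow\quad N(C)\supseteq1+\varpi\oo .
\end{equation}

Some $i$ with $0<i<n/2$ has $c_i+c_{n-i}<n$. By A3, $\varpi^{-1}\Trd(zy)$ pairs the $i$th and $(n-i)$th quotients perfectly. Hence there are $z\in C\cap\PP^i$ and $y\in C\cap\PP^{n-i}$ with $v(\Trd(zy))=1$. Since
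\[
\Trd\bigl((1+z)^{-1}y\bigr)\equiv\Trd(y)-\Trd(zy)\pmod{\varpi^2},
\]
one of $x=1$ and $x=1+z$ has $v(\Trd(x^{-1}y))=1$.

The eigenvalues of $x^{-1}y$ have valuation greater than $1/2$. The coefficients of $t^2,t^3,\dots$ in $N(1+tx^{-1}y)$ therefore lie in $\varpi^2\oo$. Also $N(x)\in1+\varpi\oo$. By Hensel's lemma, $N(x+ty)$ runs through $1+\varpi\oo$ as $t$ runs through $\oo$. This proves \eqref{eq:units}.

Now choose $X\in L$ of least valuation $h$, and put $C=X^{-1}L$. Then $1\in C\subseteq\OO$ and $c(C)=c-nh$. If $c(C)\ge n(v(n)+3)$, then a) follows from \eqref{eq:hom}. If $n\le c(C)<n(v(n)+3)$, then \eqref{eq:units} applies for large $n$, and $L$ has level at most $h+1\le c/n$.

Suppose that $c(C)<n$. For $x\in C$ with $w(x)=j$, apply \eqref{eq:units} to $x^{-1}(C\cap\PP^j)$. This shows that $N(C)$ is stable under multiplication by $1+\varpi\oo$. Every $c_j$ is less than $n$, so every valuation $j\ge0$ occurs in $N(C)$. If $q=2$, we conclude that $N(C)=\oo$. The same holds if $q=5$ and $n$ is odd, because $t\mapsto t^n$ then permutes $\mathbb F_5^\times$. In these cases a) holds.

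Let $q=5$ with $n$ even. The sum of a nontrivial multiplicative character over a subspace $U\subseteq\mathbb F_{5^n}$ is an average of Gauss sums, so its modulus is at most $5^{n/2}$. Each nonzero residue is therefore the norm of at least
\[
\tfrac14\bigl(|U|-1-3\cdot5^{n/2}\bigr)
\]
elements of $U$. This is positive when $\dim U>n/2$. Thus $N(C)$ contains all elements of valuation $j$ whenever $c_j<n/2$.

If every $c_j$ is less than $n/2$, then a) holds. Otherwise exactly one index has $c_j\ge n/2$, and $h\le c/n-1/2$. If that index is positive, then $N(C)$ contains all units. If it is zero, then $N(C)$ contains $\varpi\oo$ and $1+\varpi\oo$. In both cases b) holds.
\end{IEEEproof}

\section{Proofs}\label{app:C}

\subsection{Proof of Theorem~\ref{thm:pep}}\label{pf:pep}

Put $\Xi=\PR^{1/2}H_1\PS^{1/2}$, and let $\mu_1,\dots,\mu_l$ be the nonzero eigenvalues of $\Xi^\dag\Xi/\nS$. Craig's formula and integration over $H_2$, as in \cite[Lemma~1]{SW}, give
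\begin{equation}\label{eq:craig}
P(X)=\frac1\pi\int_0^{\pi/2}\E\Biggl\{\prod_{j=1}^l\det\Bigl(I_n+\frac{\rho\mu_j}{4\sin^2\theta}X^\dag\PT X\Bigr)^{-1}\Biggr\}d\theta .
\end{equation}
For positive semidefinite $A$, we have $\det(I_n+A)\ge(1+(\det A)^{1/n})^n$, with equality when $A$ is scalar. Hence $P(X)\le\Psi(\rho(\varphi|\det X|^2)^{1/n})$.

For invertible $X$, equality holds when $\PT$ is proportional to $(XX^\dag)^{-1}$. For singular $X$, we can let $X^\dag\PT X\to0$ while keeping $\det\PT=\varphi$. Since $\Psi$ is continuous and decreasing, \eqref{eq:minimax} follows.

By \eqref{eq:craig} and monotone convergence, $\rho^{nl}P(X)$ increases to $\kappa|\det X|^{-2l}$, where
\[
\kappa=\frac12\binom{2nl}{nl}(\det\PT)^{-l}\,\E\bigl\{(\mu_1\cdots\mu_l)^{-n}\bigr\}.
\]
The product $\mu_1\cdots\mu_l$ is within constant factors of an uncorrelated Wishart determinant. That determinant is a product of independent gamma variables whose least shape parameter is $|\nS-\nR|+1$. Thus $\kappa$ is finite when $|\nS-\nR|\ge n$. An increasing limit commutes with the supremum over $X$, which gives \eqref{eq:asym}.

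\subsection{Proof of Theorem~\ref{thm:structure}}\label{pf:structure}

If \eqref{eq:structure} holds, then the values of $N$ on $L\setminus\{0\}$ are nonzero elements of $K$ with bounded denominators. Hence $\delta(\G)>0$. Conversely, assume that $\delta(\G)>0$, and put $f(x)=\det\G(x)$.

\subsubsection{Rationality}
Let $\Gamma=\SL_{n^2}(\Zi)$, a lattice in $\SL_{n^2}(\C)$. Let $\mathsf H$ be the group of maps $x\mapsto\G^{-1}(g_1\G(x)g_2)$ with $g_1,g_2\in\SL_n(\C)$. It preserves $f$ and is generated by unipotent one-parameter subgroups. Let $\mathsf H'$ be given by A1.

Under the Lie algebra $\mathfrak h$ of $\mathsf H$, we have $\mathfrak{sl}_{n^2}=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m=\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ is a nontrivial irreducible complex module. The real Lie algebra of $\mathsf H'$ is $\mathfrak h\oplus\mathfrak m'$ for an invariant real subspace $\mathfrak m'\subseteq\mathfrak m$. If $\mathfrak m'\ne0$, then $[\mathfrak h,\mathfrak m']$ is a nonzero complex submodule, and so $\mathfrak m'=\mathfrak m$. Thus $\mathsf H'$ is either $\mathsf H$ or $\SL_{n^2}(\C)$.

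In the second case, the set $f(\Gamma\mathbf e_1)=f(\mathsf H\Gamma\mathbf e_1)$ is dense in $\C$, contrary to $\delta(\G)>0$. Hence $\mathsf H\cap\Gamma$ is a lattice in $\mathsf H$ and is Zariski dense there.

The forms of degree $n$ fixed by $\mathsf H\cap\Gamma$ are therefore those fixed by $\mathsf H$, namely the multiples of $f$. This line is defined by linear equations over $K$. Fix a nonzero $x_0\in\Zi^{n^2}$. Then $f/f(x_0)$ has coefficients in $K$.

\subsubsection{Identification of the algebra}
Put $X_0=\G(x_0)$. The map $x\mapsto\G(x)X_0^{-1}$ shows that $(K^{n^2},f/f(x_0),x_0)$ is a twisted form of $(M_n,\det,I_n)$. By Frobenius' theorem \cite{Fro}, the automorphisms of the latter triple are the conjugations, possibly composed with transposition. These are also the automorphisms of $M_n\times M_n^{\mathrm{op}}$ with its exchange involution, acting on the fixed elements.

By Galois descent \cite[Sec.~29]{KMRT}, our triple is $(V,N,1)$, where $V$ is one of the following:
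\begin{itemize}
\item a central simple algebra $B$ of degree $n$ over $K$;
\item the fixed space of an involution of the second kind on a central simple algebra $B$ of degree $n$ over a quadratic extension of $K$.
\end{itemize}
If $B$ were not a division algebra, then $V$ would contain an idempotent other than $0$ and $1$. In the second case, this follows by diagonalizing the Hermitian form to which the involution is adjoint. Such an idempotent is a nontrivial rational zero of $N$, which is impossible.

By Frobenius' theorem again, $x\mapsto\G(x)X_0^{-1}$ is the restriction of an embedding of $B$, possibly followed by transposition. The transposition is absorbed by passing to $B^{\mathrm{op}}$ in the inner case, or by composing with $\tau$ in the outer case. This proves \eqref{eq:structure}.

\subsection{Proof of Theorem~\ref{thm:gain}}\label{pf:gain}

We may assume that \eqref{eq:structure} holds. The form $\operatorname{tr}(XY)$ has Gram determinant $\pm1$ on the matrix units, and right multiplication by $X_0$ has determinant $(\det X_0)^n$. By the normalization of $\G$, the Gram determinant of $\Trd(xy)$ on $L$ has modulus $|\det X_0|^{-2n}$. Hence
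\begin{equation}\label{eq:delta}
\delta(\G)=\min_{0\ne x\in L}|N(x)|^2\,\prod_vq_v^{-d_v/(2n)}.
\end{equation}

Call $V$ \emph{special} if it is inner and is ramified at exactly two places, of norms $2$ and $5$. Such an algebra exists by A2, and both of its local indices equal $n$. A maximal order in it has $\min|N|=1$ and $c(L_v)=0$ for all $v$. By \eqref{eq:g} and \eqref{eq:delta}, it attains $10^{-(n-1)/2}$. It remains to prove the upper bound.

\subsubsection{A general bound}
Put $g_v'=g_v$, except that $g_v'=g_v-n/2$ at a dyadic Hermitian place. Let $S$ consist of the places with $g_v>0$, together with the dyadic place if it is Hermitian. Define $\Theta$ by
\[
\Theta^{n/2}=\prod_{v\in S}q_v^{g_v'} .
\]
Outside $S$, Lemmas~\ref{le:matrix} and~\ref{le:unram} show that $L_v$ has level at most $d_v/(2n)$. At almost all places, $d_v=0$ and $N(L_v)\subseteq\oo$, so the coset is $\oo$ itself. Inside $S$, Lemmas~\ref{le:matrix} and~\ref{le:herm} and \eqref{eq:hom} give level at most
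\[
d_v/(2n)-g_v'+v(n)+1,
\]
with an additional $2$ at the dyadic place.

Apply Lemma~\ref{le:global} to a shortest nonzero point of the grid \eqref{eq:grid}. Since $\prod_vq_v^{v(n)}=n^2$, we obtain
\[
\delta(\G)\le4n^2\,\Theta^{-n/2}\prod_{v\in S}q_v .
\]
Every odd $v\in S$ has $g_v'\ge(n-1)/4$, and the dyadic place has $g_v'\ge-n/2$. Therefore $\prod_{v\in S}q_v\le2(2\Theta)^{2n/(n-1)}$, and
\begin{equation}\label{eq:crude}
\delta(\G)\le8n^2(2\Theta)^{2n/(n-1)}\,\Theta^{-n/2}.
\end{equation}
For large $n$, the right side decreases in $\Theta$ and is smaller than $10^{-(n-1)/2}$ when $\Theta\ge10.2$. We now show that, for large $n$, every space that is not special has $\Theta\ge10.2$.

\subsubsection{Inner spaces that are not special}
Here $\Theta=\prod_vq_v^{1-1/m_v}$. By A2, the local indices still have least common multiple $n$ after any one of them is omitted. There are three cases.
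\begin{itemize}
\item If $|S|=2$, both indices equal $n$, and $\Theta\ge18^{1-1/n}$.
\item If $S$ contains three odd places, then $\Theta\ge\sqrt{5\cdot5\cdot9}=15$.
\item Otherwise $S$ consists of the dyadic place and two odd places. One of the odd places has index at least $\sqrt n$, so $\Theta\ge\sqrt{10}\cdot5^{1-1/\sqrt n}$.
\end{itemize}
Each bound exceeds $10.2$ for large $n$.

\subsubsection{Outer spaces}
Let $q_0$ be the least norm of a place that splits in $E$. By A2 and A4, the indices at the split places have least common multiple $n$. Hence $\sum_v(1-1/m_v)\ge1-1/n$.

The ring of integers of $E$ is generated over $\Zi$ by one element. Its discriminant $\xi$ is a nonsquare in $K$ and is congruent to a square modulo $4$. Thus $\xi\equiv0,\pm1$, or $2\jmath\pmod4$. Since $|\xi|^2=\prod_vq_v^{r_v}$,
\[
\Theta\ge\begin{cases}(q_0|\xi|)^{1-1/n}&\text{if the dyadic place splits in }E,\\
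\frac12(q_0|\xi|)^{1-1/n}&\text{otherwise.}\end{cases}
\]

If the dyadic place splits, then $\xi$ is the square of a dyadic unit. Thus $\xi=\pm(1+4(1+\jmath)z)$ with $0\ne z\in\Zi$. If $z$ is not a unit, then $|\xi|\ge7$. The units give $\pm(5\pm4\jmath)$ and $\pm(-3\pm4\jmath)$, and the latter are squares. Hence $q_0|\xi|\ge2\sqrt{41}>12$.

If the dyadic place does not split, then $q_0\ge5$. The only possible values of $\xi$ with $|\xi|<\sqrt{17}$ are $\pm3$ and $\pm4\jmath$. They are nonresidues at both places of norm $5$, so for them $q_0\ge9$. In all cases, $q_0|\xi|\ge5\sqrt{17}>20.6$.

Thus $\Theta\ge10.2$ for every outer space when $n$ is large.

\subsubsection{Special spaces}
Use Lemma~\ref{le:matrix} at the unramified places and Lemma~\ref{le:div} at the other two. Put $\Lambda=\prod_vq_v^{c(L_v)/n}$. If alternative a) holds at both ramified places, then \eqref{eq:grid} and Lemma~\ref{le:global} give a nonzero $\alpha\in N(L)$ with $|\alpha|^2\le\Lambda$.

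Otherwise b) holds at the ramified place of norm $5$. Form the grid using $\varpi^h\oo$ at that place, so that $|\gamma|^2\le\Lambda/\sqrt5$. The grid splits into five classes modulo $\varpi^{h+1}$, and the nonzero points of two of them lie in $N(L)$.

If zero is not a grid point, take the four corners of a grid square containing zero. If it is, take $\pm\gamma$ and $\pm\jmath\gamma$. In both cases we have four nonzero points, in distinct classes, of squared modulus at most $2|\gamma|^2<\Lambda$. At least one of them lies in $N(L)$.

Thus $\min|N|^2\le\Lambda$. Equations \eqref{eq:g} and \eqref{eq:delta} now give $\delta(\G)\le10^{-(n-1)/2}$, which completes the proof.

\subsection{Proof of Theorem~\ref{thm:golden}}\label{pf:golden}

Assume that $\delta(\G)>0$. In this proof a bar denotes complex conjugation, extended to the completions of $K$. The quadratic form $2\det$ on $\C^{2\times2}$ has a symmetric orthogonal matrix. Since $\G$ is unitary, $2\det\G(x)$ has a symmetric unitary matrix.

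By Theorem~\ref{thm:structure}, a multiple of $\det\G(x)$ is a form $f(x)=\frac12x^TAx$ whose coefficients lie in $\Zi$ and have no common factor. Here $A$ is symmetric, and
\begin{equation}
A\bar A=MI_4,\qquad\delta(\G)=\frac1M\min_{0\ne x\in\Zi^4}|f(x)|^2
\end{equation}
for a positive integer $M$. We must find a nonzero value $\alpha$ of $f$ with $|\alpha|^2\le M/5$. Lemma~\ref{le:global} applies to $f$, since $f$ is a multiple of $N$. Levels below refer to the values of $f$.

Each row of $A$ has squared length $M$ and contains the nonzero entry $2f(\mathbf e_j)$. If $M\le4$, then $f$ is diagonal with unit coefficients. Two of them have ratio $\pm1$, which gives a nontrivial zero. Hence $M\ge5$.

The antilinear map $\sigma(x)=\bar A\bar x$ satisfies
\begin{equation}\label{eq:sigma}
f(\sigma x)=M\overline{f(x)},\qquad A\sigma(x)=M\bar x,\qquad\sigma^2=M .
\end{equation}
Thus $f$ is isotropic at a place $v$ if and only if it is isotropic at the conjugate place $\bar v$. We call a rational prime $p$ isotropic or anisotropic accordingly. By the Hasse--Minkowski theorem, some prime is anisotropic.

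Let $p^e$ be the exact power of $p$ dividing $M$. At each $v\mid p$ we will choose a coset of $\varpi^{a_v}\oo$ inside $f(\oo^4)$. We call $\prod_{v\mid p}q_v^{a_v}$ the \emph{cost} of $p$.

\subsubsection{Isotropic primes cost at most $p^e$}
Let $y\in\oo^4$ be a primitive zero of $f$ at $v$, and let $j$ be the least valuation of an entry of $Ay$. The identity
\begin{equation}\label{eq:line}
f(x+ty)=f(x)+t\,x^TAy
\end{equation}
gives level at most $j$. By \eqref{eq:sigma}, the vector $\sigma(y)/\bar\varpi^j$ is a primitive zero at $\bar v$, and it gives level at most $\bar v(M)-j$ there. If $v\ne\bar v$, the cost is $p^e$. If $v=\bar v$, we take the smaller level, and the cost is at most $q_v^{v(M)/2}=p^e$.

\subsubsection{The prime $2$ is isotropic}
Suppose otherwise. By A4, $\det A=\eta^2$ in $F=\Q_2(\jmath)$, and the even Clifford algebra of $f$ is $\Delta\times\Delta$ for the quaternion division algebra $\Delta$. We have $(\eta\bar\eta)^2=M^4$. Since $-1$ is not a norm from $F$ to $\Q_2$, it follows that $\eta\bar\eta=M^2$.

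By \eqref{eq:sigma}, the rule $xy\mapsto\sigma(x)\sigma(y)/M$ defines an antilinear automorphism of order two of the even Clifford algebra. The alternating product $z$ of the four basis vectors satisfies $z^2=\eta^2/16$ and is mapped to $\bar\eta^2z/M^2$. Hence $4z/\eta$ is fixed, and so are the central idempotents $(1\pm4z/\eta)/2$.

The automorphism therefore preserves each factor $\Delta$. By Galois descent, $\Delta$ is extended from a quaternion algebra over $\Q_2$. Every such algebra splits over $F$ by A4, a contradiction.

\subsubsection{Anisotropic primes}
Let $p$ be anisotropic, hence odd, and diagonalize $f$ over $\oo$ at $v\mid p$. Both $A$ and $MA^{-1}=\bar A$ are integral and nonzero modulo $\varpi$. The least and greatest valuations of the four coefficients are therefore $0$ and $e$. Anisotropy forces two valuations to be even and two to be odd.

We use the fact that a unimodular binary form represents every unit. Also, if $f$ represents a unit, it represents the whole square class of that unit, which contains a coset of $\varpi\oo$.
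\begin{itemize}
\item If $e=1$, the valuations are $(0,0,1,1)$. Then $f(\oo^4)=\oo$, and the cost is $1$.
\item If $e\ge3$, level one at each place gives cost $p^2\le p^{e-1}$.
\item If $e=2$, the valuations are $(0,1,1,2)$. Then $f(\oo^4)$ contains $\varpi\oo$ and a square class of units. The cost is at most $p^e$.
\end{itemize}

In the last case, $p$ splits in $K$. Indeed, if $p$ were inert, we could write $M=\mu\bar\mu$ with $\mu\in F$. Then $\sigma/\mu$ would be an antilinear involution, and $\mu f$ would be $\Q_p$-valued on its fixed space. By A4, this quaternary form would become isotropic over $F$.

In particular, every prime costs at most $p^e$.

\subsubsection{The case of an anisotropic prime with $e\ne2$}
Here the grid \eqref{eq:grid} has $|\gamma|^2\le M/3$. If all $a_v$ are zero, then $\alpha=1$ suffices because $M\ge5$. Otherwise, take a place with $a_v\ge1$. We claim that its coset can be chosen to consist of units without increasing $a_v$.

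At an odd place, use the square class of a represented unit. At the dyadic place, suppose first that $A\not\equiv0\pmod\varpi$. Choose $x_1,x_2$ with $x_1^TAx_2$ a unit. Some $x\in\{x_1,x_2,x_1+x_2\}$ has $f(x)$ a unit, and each of these vectors has $Ax\not\equiv0\pmod\varpi$. By Hensel's lemma, $f$ represents all of $f(x)+\varpi\oo$.

If $A\equiv0\pmod\varpi$, then $f$ is additive and nonzero modulo $\varpi$. A group is not the union of two proper subgroups. We can therefore choose $x$ in \eqref{eq:line} so that $f(x)$ is a unit and $x^TAy$ has the least possible valuation. This proves the claim.

The grid now avoids zero. It contains a value $\alpha$ of $f$ with $|\alpha|^2\le|\gamma|^2/2\le M/6$.

\subsubsection{The case of a split anisotropic prime with $e=2$}
Form the grid using $\oo$ at both places above $p$. Then $\gamma$ is prime to $p$ and $|\gamma|^2\le M/p^2$. Write the grid points as $\gamma(z-z_0)$, with $z=x+\jmath y\in\Zi$.

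Let $\chi$ be the Legendre symbol modulo $p$, and let $s^2\equiv-1\pmod p$. By step 3, there are residues $a,a'$ and signs $\epsilon,\epsilon'$ such that a nonzero grid point is a value of $f$ whenever
\begin{equation}\label{eq:chars}
\chi(x+sy-a)\in\{0,\epsilon\},\qquad\chi(x-sy-a')\in\{0,\epsilon'\}.
\end{equation}
Both arguments vanish if $z=z_0$. It suffices to solve \eqref{eq:chars} with $0<|z-z_0|^2\le p^2/5$.

Let $p\ge13$. Choose an integer $y$ within distance one of $\operatorname{Im}z_0$ such that $2sy\not\equiv a-a'\pmod p$. The two arguments in \eqref{eq:chars} then differ, so $z\ne z_0$. The number of solutions $x$ modulo $p$ is at least
\[
\frac14\sum_{x\bmod p}\bigl(1+\epsilon\chi(x+sy-a)\bigr)\bigl(1+\epsilon'\chi(x-sy-a')\bigr)=\frac{p-\epsilon\epsilon'}4\ge\frac{p-1}4 .
\]
Consecutive integer solutions are therefore at most $(3p+5)/4$ apart. One of them gives
\[
|z-z_0|^2\le\Bigl(\frac{3p+5}8\Bigr)^2+1\le\frac{p^2}5 .
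\]

Finally, let $p=5$ and $s=2$. Translate the coordinates so that $0$ is a Gaussian integer nearest to $z_0$. Its eight neighbors satisfy $0<|z-z_0|^2\le9/2$. Their residue pairs $(x+2y,x-2y)$ modulo $5$ are
\[
(1,1),\ (1,2),\ (2,1),\ (2,3),\ (3,2),\ (3,4),\ (4,3),\ (4,4).
\]
Each condition in \eqref{eq:chars} admits three residues, hence at least two nonzero ones. In the list, any two first coordinates occur with at least three of the four second coordinates. One of these is admitted by the second condition. Thus one of the eight neighbors solves \eqref{eq:chars}, and the proof is complete.

\end{document}
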